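\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\newcommand{\refitem}{\par\smallskip\noindent\hangafter=1\hangindent=1.3em}

\title{Efficient Extreme Value Estimation\\ from a Network of Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unless a model is imposed on the dependence or on the spatial variation of the parameters, the marginal tails of a discretely sampled process are estimated station by station. We show that this wastes information. For an arbitrary unknown exponent measure, we determine the local asymptotic minimax risk for the marginal parameters and attain it by a linear correction of the usual estimators. The stationwise maximum likelihood estimator of the extreme value index $\gamma$ is efficient only in degenerate cases. Under rough or Brown--Resnick dependence, a dense network lowers the asymptotic variance from $(1+\gamma)^2$ to at most $\gamma^2$. We also find the minimax rate for extreme quantiles of short-tailed Brown--Resnick fields with Hurst index $H$ in dimension $d\le2$. If $m$ is at most a small power of $n$, then $n$ observations at $m$ stations in a fixed region are worth $nm^{2H/(2H+d)}$ observations at one station, although the marginal distributions may be unrelated.
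\end{abstract}

{\let\thefootnote\relax\footnotetext{\noindent{\it Keywords and phrases:} Brown--Resnick process, exponent measure, extreme quantile, infill asymptotics, minimax rate, semiparametric efficiency.\\
{\it AMS 2020 Classification:} Primary 62G32; Secondary 62G20, 62M30.}}

\section{Introduction}

Design values for rainfall, heat or wind are computed from records kept at a network of stations. Their accuracy is limited mainly by the uncertainty about the shape of the tail. Since neighboring stations see the same storms, one might expect them to add little to the record at a given site, in particular if each station has its own parameters and the dependence is unknown.

The usual nonparametric framework is as follows. Let $X^{(i)}$, $1\le i\le n$, be iid copies of a continuous process $X$ on $[0,1]^d$ in the domain of attraction of a max-stable process (de Haan and Ferreira, 2006, Chapter 9). Let $k=k_n\to\infty$ with $k/n\to0$. The tail at the site $t$ is described by $\theta_t=(\gamma_t,a_t,b_t)$, where $\gamma_t$ is the extreme value index and $a_t=a_t(n/k)$, $b_t=b_t(n/k)$ are the normalizing constants. Put
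\[
T_{\theta_t}(x):=b_t+a_t\frac{\e^{\gamma_tx}-1}{\gamma_t},\qquad Z_t:=T_{\theta_t}^{-1}(X_t),
\]
where the inverse is $\pm\infty$ outside the range of $T_{\theta_t}$. Then $(n/k)P\{Z\in\cdot\}$ converges to the exponent measure $\nu$, which we always write on this logarithmic scale. It satisfies
\begin{equation}\label{eq:hom}
\nu(E+r)=\e^{-r}\nu(E),\qquad \nu\{z_t>0\}=1
\end{equation}
for all Borel sets $E$, $r\in\R$ and sites $t$, where $r$ is added to each coordinate.

De Haan and Lin (2003) proved the consistency, and Einmahl and Lin (2006) the asymptotic normality, of estimators of $\theta_t$ from fully observed paths. Drees, de Haan and Turkman (2018) showed that interpolation from a sufficiently fine grid reproduces the behavior of these estimators. Their benchmark, however, uses at each site only the data from that site. How accurately the marginal tails can be estimated from a network has remained open.

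We answer this question in Section 2. The starting point is that the homogeneity in \eqref{eq:hom} is a restriction on the joint distribution which is typically violated if the margins are standardized with wrong parameters. The lack of homogeneity of the fitted exponent measure thus reveals a part of the marginal estimation error. Removing this part yields an efficient estimator for every finite network and every $\nu$, with or without a density (Theorems \ref{th:upper} and \ref{th:lower}). The gain is strict except in degenerate cases (Theorem \ref{th:iff}). It can be unbounded as the network becomes dense (Theorem \ref{th:dense}), and then even the minimax rate improves by a power of the number of stations (Theorem \ref{th:rate}). Section 3 contains the proofs.

For a single series, lower bounds are due to Hall and Welsh (1984), Drees (1998, 2001) and Beirlant et al.\ (2006), among others; see Hall (1982) for endpoint estimation. In parametric dependence models, joint fitting is known to improve marginal estimates (Shi et al., 1992, and Bar\~ao and Tawn, 1999). Other methods of borrowing strength need a longer auxiliary record (Ahmed and Einmahl, 2019), equal indices (Daouia et al., 2024) or a model linking the indices (Momoki and Yoshida, 2026). Chenavier and Robert (2022) studied infill asymptotics for the dependence parameters of Brown--Resnick fields. Homogeneity has been used for model checks, e.g.\ by Einmahl et al.\ (2006). We borrow three general ideas: efficiency through a growing number of moment restrictions (Chamberlain, 1987), the identification of local scale by squared increments (Baxter, 1956), and commutator estimates with an adapted smoothing kernel (DiPerna and Lions, 1989, and Ambrosio, 2004).

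\section{Network estimators}

Throughout, $\gamma_t>-1/2$ for all $t$, and $\xi$ is a standard normal random variable. We write $\nu f=\int f\,d\nu$, and $z^+$ is the coordinatewise positive part of $z$.

\subsection{Estimating marginal parameters}

Let $S$ be a finite set of stations. Denote by $\M$ the set of measures on $[-\infty,\infty)^S\setminus\{-\infty\}^S$ satisfying \eqref{eq:hom}. It is compact and metrizable under weak convergence of the spectral measures.

A {\em test function} is a smooth function $f$ on $\R^S$ with $f(0)=0$ such that, for some compact interval $I\subset(0,\infty)$ and all $t\in S$, one has $\partial_tf(z)=0$ whenever $z_t\notin I$. Such a function is bounded, depends only on $z^+$ and extends to $[-\infty,\infty]^S$. The test functions form an algebra $\F$. Put
\[
Df:=\sum_{t\in S}\partial_tf,\qquad Af:=f-Df .
\]
Differentiating $\int f(z+r)\,\nu(dz)=\e^r\nu f$ at $r=0$ gives
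\begin{equation}\label{eq:stein}
\nu(Af)=0\qquad\text{for all }f\in\F,\ \nu\in\M.
\end{equation}
Let $\G$ be the space of all functions $g=Af+\sum_tu_t(z_t)$ with $f\in\F$ and univariate test functions $u_t$. For these, $\nu g=\sum_t\int u_t(x)\e^{-x}dx$ is known even though $\nu$ is not.

Define $Q_t$ by $Q_t''(x)=\e^{-\gamma_tx}$ and $Q_t(0)=Q_t'(0)=0$. Let $w_t:=(Q_t,Q_t',Q_t'')^\top$ and
\[
Jg:=\Big(\int w_t(z_t)\,\partial_tg(z)\,\nu(dz)\Big)_{t\in S}\in(\R^3)^S .
\]
The vector $Jg$ measures how $\nu g$ reacts to errors in the marginal parameters. The efficiency bound will be
\begin{equation}\label{eq:V}
V(c):=\inf\{\nu\psi^2\mid\psi\in\G,\ Jψ=c\},\qquad c\in(\R^3)^S .
\end{equation}
It is a quadratic form $c^\top\Sigma c$, which depends on $\nu$ and $\gamma=(\gamma_t)_{t\in S}$.

The standardized error of an estimator $\hat\theta$ is
\[
h(\hat\theta):=\Big(\hat\gamma_t-\gamma_t,\ \frac{\hat a_t-a_t}{a_t},\ \frac{\hat b_t-b_t}{a_t}\Big)_{t\in S}.
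\]
We need a negligible bias and a preliminary estimator.

\medskip\noindent{\bf (P)}\quad $(n/k)Ef(Z)=\nu f+o(k^{-1/2})$ for each $f\in\F$.

\smallskip\noindent{\bf (E)}\quad An estimator $\hat\theta$ with $h(\hat\theta)=O_P(k^{-1/2})$ is given.

\medskip\noindent
By integration by parts, (P) follows from the customary assumption that $(n/k)P\{Z\not\le x\}=\nu\{z\not\le x\}+o(k^{-1/2})$ uniformly for $x\in[0,\infty]^S$. Note that it concerns the joint tail and not only the margins. The law of $X$, and also $\gamma$ and $\nu$, may depend on $n$, provided $(\gamma,\nu)$ converges. Asymptotic variances then refer to the limit.

The estimator is built from the fitted exponent measure
\[
\hat\nu:=\frac1k\sum_{i=1}^n\delta_{\hat Z^{(i)}},\qquad \hat Z^{(i)}_t:=T_{\hat\theta_t}^{-1}(X_t^{(i)}).
\]
Fix a vector $u$ of three non-zero increasing univariate test functions whose derivatives are supported in disjoint intervals. The matrices $M_t:=\int w_t(x)u'(x)^\top\e^{-x}dx$ are invertible (see Section 3). Let $\br$ be the vector of functions with blocks $(M_t^\top)^{-1}u(z_t)$, so that $J(c^\top\br)=c$ for all $c$. Fix also $g_1,g_2,\ldots\in\G$ whose span is dense in $\G$ for the separable norm $\|g\|_\infty+\|\nabla g\|_\infty$. For $\ell\ge1$ let
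\[
\bq:=\big(g_j-(Jg_j)^\top\br\big)_{1\le j\le\ell},\qquad
\psi_\ell:=\br-\nu(\br\bq^\top)\big(\nu(\bq\bq^\top)+\ell^{-1}\mathrm{Id}\big)^{-1}\bq .
\]
Thus $\psi_\ell$ is the residual of a ridge regression of $\br$ on $\bq$. Define $\hat\psi_\ell$ in the same way from $(\hat\gamma,\hat\nu)$. Its components belong to $\G$, so $\hat\Delta:=\hat\nu\hat\psi_\ell-\nu\hat\psi_\ell$ can be computed from the data. The {\em network estimator} is
\[
\tilde\theta_t:=\hat\theta_t+\mathrm{diag}(1,\hat a_t,\hat a_t)\,\hat\Delta_t,\qquad t\in S.
\]
The correction uses only the exceedances over the thresholds $\hat b_t$.

\begin{theorem}\label{th:upper}
Under (P) and (E), $k^{1/2}h(\tilde\theta)$ converges weakly to $\mathcal N(0,\Sigma_\ell)$ with $\Sigma_\ell:=\nu(\psi_\ell\psi_\ell^\top)$. Moreover, $\Sigma_\ell\to\Sigma$ as $\ell\to\infty$. If $\ell=\ell_n\to\infty$ sufficiently slowly, then the limit is $\mathcal N(0,\Sigma)$.
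\end{theorem}

The sequence $\ell_n$ need not be tailored to $\nu$. One sequence serves for all members of a family of laws over which (P) and (E) hold uniformly and $\gamma$ stays in a compact set.

No estimator does better, even if the exceedances are exactly generalized Pareto distributed. Fix $\nu^0\in\M$ and $\theta^0_t=(\gamma_t,1,0)$, $t\in S$. For $\theta$ near $\theta^0$ and $\nu\in\M$, let $P_{n,\theta,\nu}$ be the law on $[0,\infty)^S$ which, off the origin, equals $k/n$ times the image of $\nu$ under $z\mapsto(T_{\theta_t}(z_t)^+)_{t\in S}$.

\begin{theorem}\label{th:lower}
Let $\Lambda\ge0$ be bounded, continuous, even and non-decreasing on $[0,\infty)$. For every $\nu^0\in\M$ and every $c$,
\[
\inf_{\mathcal U}\ \liminf_{n\to\infty}\ \inf_{\check\theta}\ \sup_{(\theta,\nu)\in\mathcal U}E_{\theta,\nu}\Lambda\big(k^{1/2}c^\top(\check\theta-\theta)\big)=E\Lambda\big(V(c)^{1/2}\xi\big).
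\]
Here $\mathcal U$ ranges over the neighborhoods of $(\theta^0,\nu^0)$, $\check\theta$ over all estimators based on $n$ iid observations from $P_{n,\theta,\nu}$, and $V$ is evaluated at $(\gamma,\nu^0)$. The same holds with $\limsup$.
\end{theorem}

Now fix a station $o\in S$. Write $V_\gamma$ and $V_*$ for the values of $V(c)$ which belong to
\[
c^\top h=h_{o,1}\qquad\text{and}\qquad c^\top h=h_{o,1}-\gamma_oh_{o,2}+\gamma_o^2h_{o,3},
\]
respectively. The first is the efficient variance for $\gamma_o$. For $\gamma_o\le0$, the second combination determines the limit law of extreme quantile estimators, and for $\gamma_o<0$ also that of endpoint estimators (de Haan and Ferreira, 2006, Sections 4.3 and 4.5).

The maximum likelihood estimator of $\gamma_o$ from the record at $o$ has asymptotic variance $(1+\gamma_o)^2$ (Drees et al., 2004). It is hardly ever efficient.

\begin{theorem}\label{th:iff}
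One has
\[
\frac{\gamma_o^2}{\nu\{\max_tz_t>0\}}\le V_\gamma\le(1+\gamma_o)^2 .
\]
The upper bound is attained if and only if each $t\in S\setminus\{o\}$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\nu\{z_o>0,z_t>0\}=0$, i.e., $t$ is tail independent of $o$;
\item[(b)] $z_t=z_o$ $\nu$-a.e.\ and $\gamma_t=\gamma_o$, i.e., $t$ duplicates $o$.
\end{enumerate}
\end{theorem}

\subsection{Estimating from dense networks}

We return to a continuous process on $[0,1]^d$ and fix a site $o$. By \eqref{eq:hom}, the restriction of $\nu$ to $\{z_o>-\infty\}$ is the image of $\e^{-x}dx\otimes P^Y$ under $(x,Y)\mapsto x+Y$, for a process $Y$ with $Y_o=0$ and continuous paths in $[-\infty,\infty)$. We consider two alternative conditions.

\medskip\noindent{\bf (R)}\quad There are $t_j\to o$, $\mu_j\in\R$ and $\sigma_j>0$ such that $(Y_{t_j}-\mu_j)/\sigma_j$ converges weakly to one and the same non-degenerate law on $\R$, conditionally on each event of positive probability.

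\smallskip\noindent{\bf (G)}\quad $(Y_t)_{t\ne o}$ is Gaussian with non-singular finite-dimensional distributions.

\medskip\noindent
Condition (R) expresses local roughness. It holds, for example, if $Y$ is the sum of a fractional Brownian motion and any process whose increments at $o$ are of smaller order. It is preserved under absolutely continuous changes of the law of $Y$. Condition (G) covers the domains of attraction of all non-degenerate Brown--Resnick processes, rough or smooth, stationary or not. These include the non-degenerate cases of Example 2.3 of Drees et al.\ (2018). The network estimator makes no use of either condition.

\begin{theorem}\label{th:dense}
\begin{enumerate}
\item[(i)] Assume (G), and let $S$ consist of $o$ and $N$ further stations which tend to $o$. Then
\[
\limsup V_\gamma\le\gamma_o^2+\frac{1+2\gamma_o}{2N+1},\qquad
\limsup V_*\le\frac{(1+\gamma_o)^2(1+2\gamma_o)}{2N+1}.
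\]
\item[(ii)] Assume (R) or (G). Along any sequence of networks $S\ni o$ whose mesh tends to $0$,
\[
\limsup V_\gamma\le\gamma_o^2,\qquad V_*\to0.
\]
\end{enumerate}
\end{theorem}

For $N=0$, the bounds in (i) are the stationwise variances. So at $\gamma_o=0$ a single close neighbor divides the variance by three. At $\gamma_o=0.1$, a typical value for rainfall, a dense network reduces it from $1.21$ to at most $0.01$. By Theorem \ref{th:iff}, the bound $\gamma_o^2$ is sharp up to the extremal coefficient of the region.

\begin{remark}
For $\gamma_o>0$, the variance $\gamma_o^2$ is that of the Hill estimator. The Hill and moment estimators can beat $(1+\gamma_o)^2$ because their bias conditions require $b_o-a_o/\gamma_o$ to be negligible. Up to scaling, this is the parameter with efficient variance $V_*$. A dense network estimates it, so that it need not be assumed known.
\end{remark}

\begin{remark}
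The gain extends to unobserved sites. Let the process be sampled on grids with mesh $\delta_n\to0$. Fix a finite set $S\ni o$, and replace each of its points with the nearest grid point. The corresponding $(\gamma,\nu)$ converge by continuity, so Theorem \ref{th:upper} applies if (P) and (E) hold for these stations. Under the smoothness conditions of Theorem 2.1 of Drees et al.\ (2018) with $\lambda_n=k^{-1/2}$, the standardized parameters at $o$ and at its nearest station differ by $o(k^{-1/2})$. Hence the limit law also holds for the estimation of $\theta_o$. We make no claim about uniformity in $o$.
\end{remark}

\subsection{Estimating extreme quantiles}

So far, variances were compared for given $k$ and negligible bias. We now take the bias into account and show that the optimal rate of convergence changes.

Let $d\in\{1,2\}$, $\delta=\delta_n\le1$, $S=[0,1]^d\cap\delta\Z^d$, $m=|S|$ and $o\in S$. Let $G$ be a centered Gaussian field with $G_o=0$ and $\Var(G_s-G_t)=\sigma^2|s-t|^{2H}$, where $\sigma>0$ and $0<H<1$. Denote by $\eta$ the Brown--Resnick field with standard Gumbel margins. It is the pointwise maximum of a Poisson process whose intensity $\nu$ is given by $Y_t=G_t-\Var(G_t)/2$. This measure does not depend on the choice of $o$ (Kabluchko et al., 2009).

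Fix $\rho\in(0,1]$, $C_0>0$ and $-1/2<\underline\gamma\le\bar\gamma<0$. Let $\mathcal P$ be the class of laws of $X=(R_t(\eta_t))_{t\in S}$, where the $R_t$ are strictly increasing $C^1$ functions such that
\begin{equation}\label{eq:hall}
\Big|\frac{R_t'(x)}{s_t\e^{\gamma_tx}}-1\Big|\le C_0\e^{-\rho x},\qquad x\ge0,
\end{equation}
for some $s_t>0$ and $\gamma_t\in[\underline\gamma,\bar\gamma]$. This is a second order condition of Hall--Welsh type. No relation between different $R_t$ is assumed.

We want to estimate the $(1-p_n)$-quantile $x_n$ of $X_o$ for given $0\le p_n\le1/n$. This is a return level at or beyond the length of the record, or the endpoint if $p_n=0$. Put
\[
r_n:=s_o\big(n\,m^{2H/(2H+d)}\big)^{-(\rho+|\gamma_o|)/(2\rho+1)} .
\]

\begin{theorem}\label{th:rate}
There exist $\varkappa,c>0$ such that the following holds whenever $m\le n^\varkappa$.
\begin{enumerate}
\item[(i)] If $m\to\infty$, then the estimator $\tilde x_n$ defined in \eqref{eq:xtilde} satisfies
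\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P}P\{|\tilde x_n-x_n|>Cr_n\}=0 .
\]
\item[(ii)] Whether or not $m\to\infty$, every estimator $\check x_n$ satisfies
\[
\liminf_{n\to\infty}\sup_{P\in\mathcal P}P\{|\check x_n-x_n|>cr_n\}\ge1/4 .
\]
\end{enumerate}
\end{theorem}

Part (ii) for a fixed grid shows that no estimator based on the record at $o$ alone can beat the classical rate $n^{-(\rho+|\gamma_o|)/(2\rho+1)}$. The network thus multiplies the effective length of the record by $m^{2H/(2H+d)}$. In particular, the stationwise estimators for fully observed paths are outperformed by a power of $n$.

The estimator $\tilde x_n$ estimates the variogram, and it uses $H$ and $\rho$ only to choose $k$ and the number of neighbors. The lower bound holds even if the variogram and all $\gamma_t$ are known. We have not optimized $\varkappa$, and the minimax rate for much denser networks remains open.

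\section{Proofs}

The letter $C$ denotes constants which may change from line to line, and $\|\cdot\|$ is the norm of $L^2(\nu)$. We repeatedly use the following fact: a dense linear subspace of a Hilbert space intersects each closed affine subspace of finite codimension in a dense subset of the latter.

\begin{proof}[Proof of Theorem \ref{th:upper}]
The components of $w_t$ are linearly independent, and they span the same space as $1$, $x$ and the strictly convex function $Q_t$. So a non-trivial combination of them has at most two zeros. If $h^\top M_t=0$, then $h^\top w_t$ has a zero in each of three disjoint intervals, whence $h=0$. Thus $M_t$ is invertible.

Let $\G_0:=\{g\in\G\mid Jg=0\}$. The infimum in \eqref{eq:V} is taken over $c^\top\br+\G_0$. Hence $V(c)$ is the squared norm of the projection of $c^\top\br$ onto $\G_0^\perp$, and so it is a quadratic form. The map $g\mapsto g-(Jg)^\top\br$ sends $\G$ onto $\G_0$, and it is continuous from the $C^1$ norm to $L^2(\nu)$. The images of the $g_j$ therefore span a dense subspace of $\G_0$. Now $c^\top\psi_\ell=c^\top\br+x^\top\bq$, where $x$ minimizes $\|c^\top\br+x^\top\bq\|^2+|x|^2/\ell$. This minimum tends to $V(c)$, and $c^\top\Sigma_\ell c$ lies between $V(c)$ and the minimum. Hence $\Sigma_\ell\to\Sigma$.

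Put $\bar\nu:=k^{-1}\sum_i\delta_{Z^{(i)}}$. By (P) and Lindeberg's theorem, finitely many variables $k^{1/2}(\bar\nu g-\nu g)$, $g\in\F$, are jointly asymptotically centered normal with covariances $\nu(g\tilde g)$.

Let $g\in\F$ have the interval $I$, and let $I'\subset(0,\infty)$ be a compact interval containing $I$ in its interior. With $h=h(\hat\theta)$, differentiation with respect to the parameters yields
\begin{equation}\label{eq:taylor}
T_{\hat\theta_t}^{-1}\big(T_{\theta_t}(x)\big)=x-h_t^\top w_t(x)+O(|h_t|^2)\qquad\text{uniformly for }x\in I'.
\end{equation}
If $h$ is small and $Z_t^{(i)}\notin I'$, then by monotonicity $Z_t^{(i)}$ and $\hat Z_t^{(i)}$ lie on the same side of $I$, so they are interchangeable as arguments of $g$. Only $O_P(k)$ observations have a coordinate in $I'$. Taylor's formula thus gives
\[
\hat\nu g=\bar\nu g-\sum_th_t^\top\bar\nu\big(w_t(z_t)\partial_tg\big)+O_P(k^{-1})=\bar\nu g-h^\top Jg+o_P(k^{-1/2}).
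\]
In particular, the components of $\hat\psi_\ell$ are combinations of finitely many fixed elements of $\G$, with coefficients converging in probability to those of $\psi_\ell$. Since $J(c^\top\psi_\ell)=c$ for all $c$, it follows that
\[
\hat\Delta=(\bar\nu-\nu)\psi_\ell-h+o_P(k^{-1/2}),\qquad h(\tilde\theta)=(\bar\nu-\nu)\psi_\ell+o_P(k^{-1/2}).
\]
This proves the first assertion. The last one follows by a diagonal argument.

Finally, consider a family as described after the theorem. The matrix $\Sigma_\ell$ is continuous in $(\gamma,\nu)$, and $\M$ is compact. Passing to convergent subsequences shows that, for fixed $\ell$, the convergence is uniform over the family in the bounded Lipschitz metric. So the diagonal sequence can be chosen for the whole family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Along any sequence $(\theta,\nu)\to(\theta^0,\nu^0)$, condition (P) eventually holds without remainder. Condition (E) holds for the estimator of the type of Pickands (1975) which solves
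\begin{equation}\label{eq:pick}
T_{\hat\theta_t}(j)=X_t^{(n-\lfloor k\e^{-j}\rfloor:n)},\qquad j=1,2,3,
\end{equation}
because it is a smooth function of these three order statistics. By Theorem \ref{th:upper}, the risk of $\tilde\theta$ converges to $E\Lambda((c^\top\Sigma_\ell c)^{1/2}\xi)$ along each such sequence. Letting $\ell\to\infty$ proves the upper bound.

For the lower bound write $\nu=\nu^0$. Since $\nu$ may be singular, we first pass to a nearby measure.

\smallskip
{\em Step 1: smoothing.} Let $\zeta_0$ have a density whose square root is smooth with compact support in $(0,1)$. For $0<\tau<1$, let $\zeta_t$, $t\in S$, be independent copies of $\tau\exp(-\zeta_0/\tau)$, with density $p$. Then $0<\zeta_t<\tau$ and
\begin{equation}\label{eq:noise}
E\Big(1+\zeta_t\frac{p'(\zeta_t)}{p(\zeta_t)}\Big)^2\le C\tau^2,
\end{equation}
because the left-hand side is the Fisher information for location of $\log\zeta_t$. Put $Kg(y):=Eg(y-\zeta)$ and $e_\tau:=E\e^{-\zeta_t}\in(\e^{-\tau},1)$. Then $\mu g:=\nu(Kg)/e_\tau$ defines a measure $\mu\in\M$, and $\mu\to\nu$ as $\tau\to0$. We claim that
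\begin{equation}\label{eq:lsc}
\liminf_{\tau\to0}V^\mu(c)\ge V^\nu(c),
\end{equation}
where superscripts indicate the underlying measure.

The operator $K$ preserves $\F$ and commutes with $A$, so it preserves $\G$. Let $\psi\in\G$ with $J^\mu\psi=c$. Write $w_t(x-s)-w_t(x)=s\,d_t(x,s)$ with $d_t(x,s)=-\int_0^1w_t'(x-rs)\,dr$. Integration by parts with respect to $\zeta_t$ shows that the block $t$ of $e_\tau c-J^\nu K\psi$ equals
\begin{align*}
&\int_{y_t>0}E\big[\zeta_td_t(y_t,\zeta_t)\,\partial_t\psi(y-\zeta)\big]\,\nu(dy)\\
&\quad=\int_{y_t>0}E\Big[\psi(y-\zeta)\Big\{\zeta_t\,\partial_sd_t(y_t,\zeta_t)+d_t(y_t,\zeta_t)\Big(1+\zeta_t\frac{p'(\zeta_t)}{p(\zeta_t)}\Big)\Big\}\Big]\,\nu(dy).
\end{align*}
Fix $\lambda\in(0,1/2)$ with $\lambda>-\gamma_t$ for all $t$. Then $|d_t|+|\partial_sd_t|\le C\e^{\lambda y_t}$ in this integral. By \eqref{eq:noise} and the Cauchy--Schwarz inequality, the integral is bounded by $C\tau(\mu\psi^2)^{1/2}$. The function $K\psi+(c-J^\nu K\psi)^\top\br$ is admissible in \eqref{eq:V} for $\nu$, and $\|K\psi\|^2\le\mu\psi^2$ by Jensen's inequality. Hence
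\[
V^\nu(c)^{1/2}\le(1+C\tau)(\mu\psi^2)^{1/2}+C\tau ,
\]
with $C$ independent of $\psi$ and $\tau$. This proves \eqref{eq:lsc}. From now on $\tau$ is fixed, and $J$, $V$ and $\G_0$ refer to $\mu$.

\smallskip
{\em Step 2: submodels.} Let $\LL\subset L^2(\mu)$ be the space of functions of $z^+$ which vanish if $z^+=0$. By a monotone class argument, $\F$ is dense in $\LL$. Call a function $b$ {\em invariant} if $b(z+r)=b(z)$ for all $r$. Let $h\in(\R^3)^S$, and let $b$ be bounded, continuous and invariant with
\begin{equation}\label{eq:bcon}
\mu\big(b\,1_{\{z_t>0\}}\big)=0,\qquad t\in S.
\end{equation}
Then $(1+\epsilon b)\mu\in\M$ for small $|\epsilon|$. Put $\theta^\epsilon:=\theta^0+\epsilon h$. Let $\mu_\epsilon$ be the image of $(1+\epsilon b)\mu$ under $z\mapsto T_{\theta^\epsilon}(z)^+$, restricted to the complement of the origin. We show that $\mu_\epsilon$ is differentiable in quadratic mean at $\epsilon=0$.

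Represent $z=y-\zeta$ as in Step 1. Coordinates with $y_t\le-1$ are mapped to $0$. On the set $\{\max_ty_t>-1\}$, which has finite mass, consider the enlarged observation $(y,x)$. Here $x_t=T_{\theta_t^\epsilon}(y_t-\zeta_t)$ if $y_t>-1$, and $x_t=\zeta_t$ otherwise.

First let $b=0$. Given $y$, the $x_t$ are independent, and their root densities are smooth in $(\epsilon,x_t)$ with compact support in $x_t$. For $y_t>-1$, the score of $x_t$ at $\epsilon$ is
\[
W(z_t)\frac{p'(\zeta_t)}{p(\zeta_t)}-W'(z_t),\qquad W:=\frac{\partial_\epsilon T_{\theta_t^\epsilon}}{T_{\theta_t^\epsilon}'} .
\]
So the conditional Fisher information is at most $C\sum_t\e^{2\lambda y_t}1_{\{y_t>-1\}}$, uniformly for small $|\epsilon|$. This bound is $\nu$-integrable, and dominated convergence gives differentiability in quadratic mean for $(y,x)$.

For general $b$, the root density is multiplied by $1+\epsilon b(z)/2+O(\epsilon^2)$, where $z$ is recovered from $(y,x)$ and depends continuously on $\epsilon$. This adds $b$ to the score. Finally, differentiability in quadratic mean is preserved under measurable maps of the observation (Le Cam and Yang, 1988). The result applies to finite measures after scaling and adding a cemetery point.

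We regard the score $s_{h,b}$ of $\mu_\epsilon$ as an element of $\LL$. Differentiating $\int g\circ T_{\theta^0}^{-1}\,d\mu_\epsilon$ yields
\begin{equation}\label{eq:score}
\mu(g\,s_{h,b})=h^\top Jg+\mu(gb),\qquad g\in\F .
\end{equation}
Hence $s_{h,b}=s_{h,0}+\Pi b$, where $\Pi b$ is the projection of $b1_{\{\max z>0\}}$ onto $\LL$, that is, the conditional expectation given $z^+$.

\smallskip
{\em Step 3: the scores are rich enough.} Let $\psi^*\in\LL$ be the projection of $c^\top\br$ onto $\G_0^\perp$, so that $\mu(\psi^*)^2=V(c)$. The functional $g\mapsto\mu(g\psi^*)$ on $\G$ vanishes on the kernel of $J$. It therefore equals $h^\top Jg$ for some $h$, and the choice $g=c^\top\br$ gives $c^\top h=V(c)$. By \eqref{eq:score}, $s:=\psi^*-s_{h,0}$ is orthogonal to $\G$. We show that $s$ is a limit of functions $\Pi b$.

For $f\in\F$ and $r\ge0$, the function $f_r:=f(\cdot-r)$ belongs to $\F$, and
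\[
\frac{d}{dr}\mu(sf_r)=-\mu(sDf_r)=-\mu(sf_r).
\]
Thus $\mu(sf_r)=\e^{-r}\mu(sf)$. By \eqref{eq:hom} and density, this means
\begin{equation}\label{eq:mart}
\mu\big(f\,s(\cdot+r)\big)=\mu(fs)\qquad\text{for all }f\in\LL,\ r\ge0 .
\end{equation}
Consider the invariant functions $b_R(z):=\int_R^{R+1}s(z-\max z+r)\,dr$. If $\max z\le R$, then
\[
b_R(z)=\int_0^\infty1_{\{R\le\max z+r\le R+1\}}\,s(z+r)\,dr .
\]
By \eqref{eq:mart} and Fubini's theorem, $\Pi b_R=s$ on $\{0<\max z\le R\}$. Under $\mu$, the pair $(\max z,z-\max z)$ has a product distribution with first factor $\e^{-r}dr$. Jensen's inequality therefore gives
\[
\mu\big(b_R^21_{\{\max z>R\}}\big)\le\e\,\mu\big(s^21_{\{\max z\ge R\}}\big)\to0 .
\]
Hence $\Pi b_R\to s$ in $\LL$ as $R\to\infty$.

Since $s$ is orthogonal to all univariate test functions, $\mu(b_R1_{\{z_t>0\}})\to\mu(s1_{\{z_t>0\}})=0$. A linear map with finite-dimensional range has a bounded right inverse on its range. So \eqref{eq:bcon} can be enforced by an invariant correction of $b_R$ which tends to $0$ in $L^2(\mu|_{\{\max z>0\}})$. Bounded continuous invariant functions are dense among the invariant functions in this space, also subject to \eqref{eq:bcon}. We have thus found $b_j$ as in Step 2 with $s_{h,b_j}\to\psi^*$.

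\smallskip
{\em Step 4: conclusion.} We may assume $V(c)>0$. Fix $j$ and write $s_j=s_{h,b_j}$. Let $P_\epsilon$ be the law of one observation in this submodel. For $\epsilon=O(k^{-1/2})$, Step 2 gives
\[
n\int\Big(dP_\epsilon^{1/2}-dP_0^{1/2}-\frac\epsilon2s_j\,dP_0^{1/2}\Big)^2=k\,o(\epsilon^2)+O(k/n)\to0,
\]
where the second term comes from the atom at the origin. Moreover, $k^{-1/2}\sum_i(s_j(Z^{(i)})-Es_j(Z))$ satisfies Lindeberg's condition with limiting variance $\mu s_j^2$. The usual expansion of the log-likelihood (van der Vaart, 1998, proof of Theorem 7.2) shows that the submodel is locally asymptotically normal, with rate $k^{1/2}$ and information $\mu s_j^2$.

The parameter $c^\top\theta^\epsilon$ has derivative $c^\top h=V(c)$. By the H\'ajek--Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5), the local asymptotic minimax risk is at least the expected loss of a centered normal variable with variance $V(c)^2/\mu s_j^2$. This variance tends to $V(c)=V^\mu(c)$ as $j\to\infty$. For small $\tau$, the local submodels eventually lie in any given $\mathcal U$. Now \eqref{eq:lsc} completes the proof.
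\end{proof}

The next lemma simplifies the variational problem. For a family $v=(v_t)_{t\in S}$ of continuous functions put
\[
B(v,f):=\sum_t\nu\big(v_t(z_t)\,\partial_tf\big).
\]
Let $\V$ be the space of families of the form $v_t=\alpha_t+\beta_tQ_t'$. Because $Q_t''=1-\gamma_tQ_t'$, we have
\begin{equation}\label{eq:ab}
h_t^\top w_t'=\alpha_t+\beta_tQ_t'\qquad\text{with}\quad\alpha_t=h_{t,2}-\gamma_th_{t,3},\quad\beta_t=h_{t,1}-\gamma_t\alpha_t .
\end{equation}
So $V_\gamma$ belongs to the functional $\gamma_o\alpha_o+\beta_o$, and $V_*$ to $\beta_o$.

\begin{lemma}\label{le:red}
For $f\in\F$ and $C^1$ functions $W_t$,
\begin{equation}\label{eq:comm}
\|Af\|=\|Df\|,\qquad B(W,Af)=B(W',f).
\end{equation}
If $c^\top h=c_1\alpha_o+c_2\beta_o$, then $V(c)$ is the infimum of $\|Df\|^2$ over all $f\in\F$ such that $B(v,f)=c_1\alpha_o+c_2\beta_o$ for all $v\in\V$.
\end{lemma}

\begin{proof}
We have $(Af)^2=A(f^2)+(Df)^2$ and, for smooth $W_t$, $A(W_t\partial_tf)=W_t\partial_tAf-W_t'\partial_tf$. Hence \eqref{eq:comm} follows from \eqref{eq:stein} and approximation.

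Let $\psi=Af+\sum_tu_t(z_t)$ satisfy $J\psi=c$. Take $h_t=(0,\gamma_t,1)^\top$ and all other blocks equal to $0$. Then $h_t^\top w_t=1$ and $c^\top h=0$, so that $0=\nu(\partial_t\psi)=\int u_t(x)\e^{-x}dx$. Therefore $\tilde u_t(x):=\e^x\int_x^\infty u_t(y)\e^{-y}dy$ is a test function with $A\tilde u_t=u_t$. So every admissible $\psi$ is of the form $Af$, and the assertion follows from \eqref{eq:ab} and \eqref{eq:comm}.
\end{proof}

Under the standard exponential distribution, $Q_o'$ has mean $1/(1+\gamma_o)$ and variance $1/V_0$, where
\[
V_0:=(1+\gamma_o)^2(1+2\gamma_o).
\]
For a test function $f$ of $z_o$ alone, $f'$ is an arbitrary element of $C_c^\infty(0,\infty)$. Hence there are such functions $f^{(1)}$ and $f^{(2)}$ with
\begin{equation}\label{eq:uni}
B(v,f^{(1)})=\alpha_o+\frac{\beta_o}{1+\gamma_o},\qquad B(v,f^{(2)})=\beta_o\qquad(v\in\V),
\end{equation}
whose derivatives are arbitrarily close in $L^2((0,\infty),\e^{-x}dx)$ to $1$ and to $V_0(Q_o'-1/(1+\gamma_o))$. These two limits are orthogonal, with squared norms $1$ and $V_0$. Note also that
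\begin{equation}\label{eq:split}
\gamma_o\alpha_o+\beta_o=\gamma_o\Big(\alpha_o+\frac{\beta_o}{1+\gamma_o}\Big)+\frac{\beta_o}{1+\gamma_o}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Let $f$ be admissible for $V_\gamma$ in Lemma \ref{le:red}. The choice $v_t\equiv1$ gives $\nu(Df)=\gamma_o$, and the lower bound follows from the Cauchy--Schwarz inequality.

By \eqref{eq:uni} and \eqref{eq:split}, the closure of the affine space $\{Df\mid f\text{ admissible}\}$ contains
\[
\phi(z):=v^*(z_o)1_{\{z_o>0\}},\qquad v^*:=(1+\gamma_o)\big((1+2\gamma_o)Q_o'-1\big),
\]
and $\|\phi\|^2=(1+\gamma_o)^2$. This proves the upper bound. Equality holds if and only if $\nu(\phi Df)=0$ for all $f$ such that $B(\cdot,f)$ vanishes on $\V$. As $\V$ is finite-dimensional, this is equivalent to the existence of $v\in\V$ with
\begin{equation}\label{eq:lagr}
\nu(\phi\,Df)=B(v,f)\qquad\text{for all }f\in\F .
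\end{equation}
If every $t\neq o$ satisfies (a) or (b), then \eqref{eq:lagr} holds with $v_t=0$ in case (a), and $v_t=v^*$ in case (b) and for $t=o$.

Conversely, assume \eqref{eq:lagr}. Functions of $z_o$ show that $v_o=v^*$. Fix $t\ne o$. Functions of the forms $u(z_t)$ and $u(z_t)\tilde u(z_o)$ then show that $v_t(z_t)=\phi(z)$ a.e.\ on $\{z_t>0\}$. On this set $\nu$ is a probability measure, under which $z_t$ is standard exponential and independent of $z_o-z_t$. So for almost every value $y\in[-\infty,\infty)$ of $z_o-z_t$,
\[
v_t(x)=v^*(x+y)1_{\{x+y>0\}}\qquad\text{for a.e.\ }x>0 .
\]
Since $v^*$ is strictly increasing, only one value $y$ is possible. If $y=-\infty$, we are in case (a). A value $y>0$ would imply $\nu\{z_o>0\}\ge\e^y>1$. A value $y\in(-\infty,0)$ would force the analytic function $v_t$ to vanish on an interval, but not everywhere. If $y=0$, then $z_t=z_o$ a.e.\ by \eqref{eq:hom}, and $v_t=v^*$. The derivatives of these two functions are non-zero multiples of $\e^{-\gamma_tx}$ and $\e^{-\gamma_ox}$, so $\gamma_t=\gamma_o$.
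\end{proof}

For dense networks we construct two test functions for each neighbor $j$ of $o$. The first identifies $\beta_j$ from the way the local scatter changes with the level. The second links $\beta_j$ to $\beta_o$.

Fix a smooth function $\omega\ge0$, $\omega\not\equiv0$, with support in $[x_0,x_1]\subset(0,\infty)$, and put $I:=[x_0/2,2x_1]$ and $\kappa_t:=\int\omega(x)\e^{-(1+\gamma_t)x}dx$. Let $\pi:\R\to[0,1]$ be smooth, equal to $1$ near $0$ and equal to $0$ outside $[-x_0/4,x_0/4]$. Fix $\chi,\chi_\circ\in C_c^\infty(\R)$ with
\begin{equation}\label{eq:chi}
E\chi(\xi)=E\chi'(\xi)=E\chi_\circ(\xi)=0,\qquad E\xi\chi'(\xi)=E\chi_\circ'(\xi)=1 .
\end{equation}
Assume (G), and label $N$ stations other than $o$ by $1,\ldots,N$. Let $\mu_j$ and $\sigma_j$ be the conditional mean and standard deviation of $Y_j$ given $Y_1,\ldots,Y_{j-1}$, and let $\mu_j^\circ$ and $\sigma_j^\circ$ be the unconditional ones. Put
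\[
\xi_j:=\frac{Y_j-\mu_j}{\sigma_j},\qquad\xi_j^\circ:=\frac{Y_j-\mu_j^\circ}{\sigma_j^\circ},\qquad\pi_j:=\pi(\mu_j)\prod_{i<j}\pi(Y_i).
\]
Through $Y_j=z_j-z_o$, these are smooth invariant functions of $z$. Define
\[
f_j:=\omega(z_o)\,\pi_j\,\chi(\xi_j),\qquad f_j^\circ:=\sigma_j^\circ\,(\omega-\omega')(z_o)\,\chi_\circ(\xi_j^\circ),\qquad F_j:=\frac1{\kappa_o}\Big(\frac{\lambda_j^\circ}{\lambda_j}f_j-f_j^\circ\Big),
\]
where
\[
\lambda_j:=E\Big[\pi_j\xi_j\chi'(\xi_j)\int_0^1\e^{-\gamma_j(\mu_j+s\sigma_j\xi_j)}ds\Big],\qquad\lambda_j^\circ:=E\big[\chi_\circ'(\xi_j^\circ)\e^{-\gamma_jY_j}\big].
\]

\begin{lemma}\label{le:gauss}
Let $r^2:=E\max_{j\le N}Y_j^2$. There are $r_0>0$ and $C$, depending only on $\omega,\pi,\chi,\chi_\circ$ and $\max_t|\gamma_t|$, such that for $r\le r_0$ each $F_j$ is a test function with interval $I$, and
\begin{enumerate}
\item[(i)] $B(v,F_j)=\beta_o$ for all $v\in\V$;
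\item[(ii)] $\|AF_j\|_\infty\le C$, and $|B(v,F_j)|\le C\max_t\sup_I|v_t|$ for all continuous $v$;
\item[(iii)] $\|DF_j-\kappa_o^{-1}\omega'(z_o)\chi(\xi_j)\|\le Cr$.
\end{enumerate}
The functions $\omega'(z_o)\chi(\xi_j)$ are orthogonal to each other and to all functions of $z_o$.
\end{lemma}

\begin{proof}
The numbers $\sigma_j$, $\sigma_j^\circ$, $|\mu_j^\circ|$ and $(E\mu_j^2)^{1/2}$ are at most $r$. So for small $r$, on the support of $f_j$ or $f_j^\circ$, all coordinates on which the function depends lie in $I$. Moreover, $P\{\pi_j\ne1\}\le Cr^2$, and $\xi_j$ is independent of $(\pi_j,\mu_j)$. Thus $\lambda_j$ and $\lambda_j^\circ$ equal $1+O(r)$ by \eqref{eq:chi}. Since $D$ annihilates invariant functions, (iii) and the first part of (ii) follow. The orthogonality holds because the $\xi_j$ are iid standard normal and independent of $z_o$.

For smooth $v$ put
\[
\bar v_t(y):=\int\omega(x)\e^{-x}v_t'(x+y)\,dx=\int(\omega-\omega')(x)\e^{-x}v_t(x+y)\,dx .
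\]
Apply the operator $\sum_tv_t(z_t)\partial_t$ to $f_j$. Acting on $\omega(z_o)\pi_j$, it produces a function of $(z_o,Y_1,\ldots,Y_{j-1})$. This contributes nothing to the integral, because $E\chi(\xi_j)=0$. Acting on $\xi_j$, it produces
\[
\frac{v_j(z_o+\mu_j+\sigma_j\xi_j)-v_j(z_o+\mu_j)}{\sigma_j}
\]
plus a function of $(z_o,Y_1,\ldots,Y_{j-1})$. The latter contributes nothing, because $E\chi'(\xi_j)=0$. Therefore
\[
B(v,f_j)=E\Big[\pi_j\xi_j\chi'(\xi_j)\int_0^1\bar v_j(\mu_j+s\sigma_j\xi_j)\,ds\Big].
\]
Similarly, $E\chi_\circ(\xi)=0$ and $E\chi_\circ'(\xi)=1$ give
\[
B(v,f_j^\circ)=E\big[\chi_\circ'(\xi_j^\circ)\bar v_j(Y_j)\big]-\bar v_o(0).
\]
The second expression for $\bar v_t$ now yields the bound in (ii), which extends to continuous $v$ by approximation. For $v\in\V$ one has $\bar v_t(y)=\beta_t\kappa_t\e^{-\gamma_ty}$. Hence $B(v,f_j)=\beta_j\kappa_j\lambda_j$ and $B(v,f_j^\circ)=\beta_j\kappa_j\lambda_j^\circ-\beta_o\kappa_o$, which proves (i).
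\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
(i) As $Y$ is a continuous Gaussian process, $r\to0$. Since $Q_o'(0)=0$, we can choose $\omega$ arbitrarily close to $Q_o'$ in the norm $(\int_0^\infty(\omega^2+\omega'^2)\e^{-x}dx)^{1/2}$. We can also choose $\chi$ arbitrarily close to $(x^2-1)/2$ in $L^2(P^\xi)$, because the constraints \eqref{eq:chi} are continuous in this space by Gaussian integration by parts. Then
\[
\|\kappa_o^{-1}\omega'(z_o)\chi(\xi_j)\|^2=\kappa_o^{-2}\int\omega'^2\e^{-x}dx\cdot E\chi^2(\xi)
\]
is arbitrarily close to $(1+\gamma_o)^2(1+2\gamma_o)^2\cdot(1+2\gamma_o)^{-1}\cdot\frac12=V_0/2$. The function
\[
f:=\frac1{2N+1}\Big(f^{(2)}+2\sum_{j=1}^NF_j\Big)
\]
is admissible for $V_*$. By Lemma \ref{le:gauss}, $\lim\|Df\|^2$ is arbitrarily close to $(V_0+2NV_0)/(2N+1)^2=V_0/(2N+1)$. By \eqref{eq:split}, $\gamma_of^{(1)}+f/(1+\gamma_o)$ is admissible for $V_\gamma$, and orthogonality gives the other bound.

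\smallskip
(ii) Adding stations cannot increase $V_\gamma$ or $V_*$. So under (G) the assertion follows from (i).

Assume (R), and let $\xi_j:=(Y_{t_j}-\mu_j)/\sigma_j$ have the limit law $P_\infty$. Since $Y_{t_j}\to0$ and $P_\infty$ is non-degenerate, $\sigma_j\to0$ and $\mu_j\to0$.

The functionals $\int\chi\,dP_\infty$, $\int\chi'\,dP_\infty$ and $\int x\chi'\,dP_\infty$ on $C_c^\infty(\R)$ are linearly independent. Otherwise $((b+cx)P_\infty)'=aP_\infty$ in the sense of distributions, for some $a$ and $(b,c)\ne0$. On each maximal interval where $b+cx\ne0$, the law $P_\infty$ would then have a density proportional to $\e^{ax/b}$ (if $c=0$) or to $|b+cx|^{a/c-1}$. These functions are not integrable on such an interval, so $P_\infty$ would be concentrated on at most one point.

Consequently, for large $j$ there are functions $\chi_j$ and $\chi_{\circ,j}$ which satisfy \eqref{eq:chi} with $\xi_j$ in place of $\xi$. They can be taken as combinations of three fixed functions with convergent coefficients. Let $\chi$ be the limit of $\chi_j$, so that $\int\chi\,dP_\infty=0$. Define $F_j$ for the pair $\{o,t_j\}$ as before, with these functions and with $\pi_j=1$, $\xi_j^\circ=\xi_j$ and $\sigma_j^\circ=\sigma_j$. For one neighbor, the computation of $B$ in Lemma \ref{le:gauss} uses only \eqref{eq:chi}. So $F_j$ is admissible for $V_*$ when $j$ is large. Furthermore, $\lambda_j,\lambda_j^\circ\to1$, and hence
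\[
\|DF_j-\kappa_o^{-1}\omega'(z_o)\chi(\xi_j)\|\to0 .
\]
By (R), $E[\chi(\xi_j)1_E]\to0$ for every event $E$. Thus $DF_j\to0$ weakly in $L^2(\nu)$. By Mazur's lemma, finite convex combinations of the $DF_j$ have arbitrarily small norm. Since convex combinations are admissible, there are finite sets of sites for which $V_*$ is arbitrarily small.

Take such a set and an admissible $\psi$ of small norm, and move each site to the nearest station of the network. By the continuity of the paths and of $t\mapsto\gamma_t$, the new values of $J\psi$ and $\|\psi\|$ converge to the old ones as the mesh tends to $0$. The function $\psi+(c-J\psi)^\top\br$ is admissible for the network, and so $V_*\to0$. Finally, \eqref{eq:uni} and \eqref{eq:split} imply $V_\gamma^{1/2}\le|\gamma_o|+V_*^{1/2}/(1+\gamma_o)$.
\end{proof}

The proof of Theorem \ref{th:rate} needs a bound on the inverse of the covariance matrix $\Xi$ of $(G_t)_{t\in S\setminus\{o\}}$. Let $e_1,\ldots,e_d$ be the unit vectors.

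\begin{lemma}\label{le:sob}
If $(W_t)_{t\in\delta\Z^d}$ has finite support and $F=(W_t-W_o)_{t\in S\setminus\{o\}}$, then
\[
F^\top\Xi^{-1}F\le C\delta^{-2H}\sum_{i=1}^d\sum_{l=1}^\infty l^{-1-d-2H}\sum_{t\in\delta\Z^d}\big(W_{t+l\delta e_i}-2W_t+W_{t-l\delta e_i}\big)^2 .
\]
In particular, the eigenvalues of $\Xi$ are at least $\delta^{2H}/C$.
\end{lemma}

\begin{proof}
The left-hand side is the supremum of $(\sum c_tW_t)^2/\Var(\sum c_tG_t)$ over all non-zero $c\in\R^S$ with $\sum c_t=0$. Put $\hat c(x):=\sum c_t\e^{\mathrm i x\cdot t/\delta}$, and define $\hat W$ likewise. By the spectral representation of $G$, the variance is a constant multiple of $\delta^{2H}\int_{\R^d}|\hat c(x)|^2|x|^{-d-2H}dx$. Parseval's identity and the Cauchy--Schwarz inequality therefore bound the supremum by
\[
C\delta^{-2H}\int_{[-\pi,\pi]^d}|\hat W(x)|^2|x|^{d+2H}dx .
\]
For $|x_i|\le\pi$ one has $|x_i|^{d+2H}\le C\sum_ll^{-1-d-2H}|1-\e^{\mathrm ilx_i}|^4$, as the terms with $l\le\pi/|x_i|$ show. Another application of Parseval's identity gives the inequality. For the last assertion take $W_t=0$ outside $S\setminus\{o\}$.
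\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Put
\[
N:=\lceil m^{2H/(2H+d)}\rceil,\quad L:=N^{1/d},\quad k:=\lceil n(nN)^{-1/(2\rho+1)}\rceil,\quad\epsilon_n:=(k/n)^\rho,
\]
and $a_t:=s_t(n/k)^{\gamma_t}$, $b_t:=R_t(\log(n/k))$. Then
\begin{equation}\label{eq:orders}
(L\delta)^{2H}\asymp N^{-1},\qquad\epsilon_n\asymp(kN)^{-1/2},\qquad r_n\asymp a_o\epsilon_n .
\end{equation}
For small $\varkappa$ we have $k\ge n^{\rho/(2\rho+1)}$ and $k/n+n^{-1/2}\le C\epsilon_n$. By decreasing $\varkappa$, any given power of $m$ can be made negligible compared with any given positive power of $k$. We use this finitely many times.

In this proof $Z:=\eta-\log(n/k)$ and $\bar\nu:=k^{-1}\sum_i\delta_{Z^{(i)}}$. Thus $Z$ is the maximum of a Poisson process with intensity $(k/n)\nu$. All bounds are uniform over $\mathcal P$.

\smallskip
(i) {\em Preliminary bounds.} The number of Poisson points with $\max z>0$ has mean at most $Ck/n$, so there are two or more with probability $O((k/n)^2)$. For a bounded function $g$ of $z^+$ with $g(0)=0$, it follows that $|(n/k)Eg(Z)-\nu g|\le C(k/n)\|g\|_\infty$. Applying this to $g$ and $g^2$, we obtain
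\begin{equation}\label{eq:emp}
E|\bar\nu g-\nu g|\le C\big(k^{-1/2}\|g\|+\epsilon_n\|g\|_\infty\big).
\end{equation}
Integration of \eqref{eq:hall} gives
\begin{equation}\label{eq:misfit}
R_t\big(x+\log(n/k)\big)=T_{\theta_t}\big(x+\varphi_t(x)\big),\qquad|\varphi_t(x)|+|\varphi_t'(x)|\le C\epsilon_n,\qquad0\le x\le12 .
\end{equation}
It also gives $x_n=T_{\theta_o}(y_n)+O(a_o\epsilon_n)$, where
\[
y_n:=-\log(-\log(1-p_n))-\log(n/k)\in[\log k-1,\infty].
\]

Define $\hat\theta$ by \eqref{eq:pick}. By Chebyshev's inequality and a union bound, the corresponding order statistics of $Z_t$ equal $j+O_P(mk^{-1/2})$, uniformly in $t$. So \eqref{eq:misfit} shows that $h:=h(\hat\theta)$ satisfies $\max_t|h_t|=O_P(mk^{-1/2})$.

The variogram $\Gamma_{st}:=\Var(G_s-G_t)$ is determined by $\nu\{z_s>0,z_t>0\}=2P\{\xi>\Gamma_{st}^{1/2}/2\}$, and it is a locally Lipschitz function of this number. We estimate the number by $k^{-1}$ times the count of observations which are among the $k$ largest at both stations. This estimate differs from $\bar\nu\{z_s>0,z_t>0\}$ by at most $|\bar\nu\{z_s>0\}-1|+|\bar\nu\{z_t>0\}-1|$. By \eqref{eq:emp}, its mean absolute error is $O(k^{-1/2})$. Collect all $\gamma_t$ and $\Gamma_{st}$ in a vector $\vartheta$. We have obtained an estimator with $|\hat\vartheta-\vartheta|=O_P(m^Ck^{-1/2})$.

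\smallskip
{\em The estimator.} Apply Lemma \ref{le:gauss} with $[x_0,x_1]=[4,5]$ to the $N$ stations closest to $o$. They lie within distance $CL\delta$ of $o$. By self-similarity and \eqref{eq:orders}, $r^2\le C/N\to0$. The functions $F_j$ are determined by $\vartheta$. Put $f_\vartheta:=N^{-1}\sum_jF_j$, $\psi_\vartheta:=Af_\vartheta$ and
\begin{equation}\label{eq:xtilde}
\tilde x_n:=T_{\hat\theta_o}(y_n)+\frac{\hat a_o}{\hat\gamma_o^2}\,\hat\nu\psi_{\hat\vartheta},
\end{equation}
with an arbitrary value if this is not defined.

Within distance $m^{-C}$ of the true $\vartheta$, the function $\psi_\vartheta$ is well defined, and its partial derivatives of order at most two in $(z,\vartheta)$ are $O(m^C)$. Indeed, by Lemma \ref{le:sob} the covariance matrix of $(Y_1,\ldots,Y_N)$ has eigenvalues between $m^{-C}$ and $m^C$. Hence its Cholesky factor and the inverse of this factor, which determine $\mu_j$, $\sigma_j$ and $\xi_j$, have polynomially bounded derivatives of each fixed order. The same holds for $\lambda_j$ and $\lambda_j^\circ$, as one sees by writing them as integrals over a standard normal vector. Finally, $\lambda_j\ge1/2$.

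\smallskip
{\em Expansion.} Write $\psi=\psi_\vartheta$ and $f=f_\vartheta$ for the true $\vartheta$. By \eqref{eq:taylor} and \eqref{eq:misfit},
\[
\hat Z_t=Z_t+\varphi_t(Z_t)-h_t^\top w_t(Z_t)+O_P(m^2/k)
\]
uniformly over all coordinates of all observations with $Z_t\in[1,11]$. As in the proof of Theorem \ref{th:upper}, the other coordinates may be left unchanged. Taylor's formula gives
\[
\hat\nu\psi_{\hat\vartheta}=\bar\nu\psi+\sum_t\bar\nu(\varphi_t\partial_t\psi)-\sum_th_t^\top\bar\nu(w_t\partial_t\psi)+(\hat\vartheta-\vartheta)^\top\bar\nu(\partial_\vartheta\psi)+O_P(m^C/k).
\]
By \eqref{eq:emp}, we may replace $\bar\nu$ with $\nu$ in all terms but the first, at a cost of $O_P(m^C/k)$. The four terms are then as follows.
\begin{itemize}
\item By \eqref{eq:comm} and Lemma \ref{le:gauss}, $\|\psi\|\le C(N^{-1/2}+r)\le CN^{-1/2}$ and $\|\psi\|_\infty\le C$. Since $\nu\psi=0$, \eqref{eq:emp} gives $\bar\nu\psi=O_P(\epsilon_n)$.
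\item The second term is $B(\varphi',f)=O(\epsilon_n)$, by \eqref{eq:comm}, \eqref{eq:misfit} and Lemma \ref{le:gauss}(ii).
\item The third term is $-\beta_o$ with $\beta_o=h_{o,1}-\gamma_oh_{o,2}+\gamma_o^2h_{o,3}$, by \eqref{eq:ab}, \eqref{eq:comm} and Lemma \ref{le:gauss}(i).
\item The fourth term vanishes by \eqref{eq:stein}, because $\partial_\vartheta\psi=A\partial_\vartheta f$.
\end{itemize}
So $\hat\nu\psi_{\hat\vartheta}=-\beta_o+O_P(\epsilon_n)$ for small $\varkappa$. On the other hand, $T_{\theta_o}(y)=b_o-a_o/\gamma_o+a_o\e^{\gamma_oy}/\gamma_o$ and $y_n\ge\log k-1$ imply
\[
\frac{T_{\hat\theta_o}(y_n)-T_{\theta_o}(y_n)}{a_o}=\frac{\beta_o}{\gamma_o^2}+O_P\big(|h_o|^2+|h_o|k^{\bar\gamma/2}\big)=\frac{\beta_o}{\gamma_o^2}+O_P(\epsilon_n).
\]
The terms with $\beta_o$ cancel in \eqref{eq:xtilde} up to $O_P(a_o|h_o|^2)$. Hence $\tilde x_n-x_n=O_P(a_o\epsilon_n)=O_P(r_n)$.

\smallskip
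(ii) {\em Two hypotheses.} Fix $\gamma\in[\underline\gamma,\bar\gamma]$ and let $a=(n/k)^\gamma$. Under the first hypothesis, $R_t(x)=\e^{\gamma x}/\gamma$ for all $t$. Then $X_t=ay_t/|\gamma|$ with $y_t:=-\e^{\gamma Z_t}$.

Let $v_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and equal to $1$ on $[-1/2,\infty)$. Let $(\Phi_s)_{s\in\R}$ be the flow of $\dot y=v_0(y)$. Let $g:\R^d\to[0,1]$ be smooth with support in the unit ball and $g(0)=1$, and put $g_t:=g((t-o)/(L\delta))$. Under the second hypothesis,
\[
X_t=\frac a{|\gamma|}\Phi_{\epsilon g_t}(y_t),\qquad\epsilon:=c_1\epsilon_n .
\]
For $0\le s\le1$, the derivative $\Phi_s'$ equals $1$ outside $[-1,-1/2]$, and it is $1+O(s)$ on this interval. There the right-hand side of \eqref{eq:hall} is at least $\epsilon_n/C$. So for small $c_1$ both laws belong to $\mathcal P$, with $s_t=1$ and $\gamma_t=\gamma$. For large $n$, their quantiles $x_n$ differ by $a\epsilon/|\gamma|\asymp c_1r_n$. By Le Cam's two-point argument, it suffices to show that the total variation distance between the laws of the two samples is at most $1/2$ for small $c_1$.

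\smallskip
{\em The Hellinger distance.} Increasing maps commute with maxima. So under both hypotheses the sample is the same function of $n$ independent Poisson processes on $\R^S$. In the coordinates $y$, their intensities are $(k/n)p_0$ and $(k/n)p_\epsilon$, where $p_0$ is the Lebesgue density of $\nu$ and $p_\epsilon$ that of its image under the flow. The Hellinger affinity of the samples is therefore at least $\exp(-\frac k2\int(p_\epsilon^{1/2}-p_0^{1/2})^2)$.

In the coordinates $z$, the flow has the vector field
\[
W_t=g_tv(z_t),\qquad v(x):=v_0(-\e^{\gamma x})\,\e^{-\gamma x}/|\gamma| .
\]
Here $v=0$ on $(-\infty,0]$, and $\int(v^2+v'^2)\e^{-x}dx<\infty$ because $\gamma>-1/2$. Let $\dv_\nu W$ be the divergence of this field with respect to $\nu$. We claim that
\begin{equation}\label{eq:hell}
\int\big(p_\epsilon^{1/2}-p_0^{1/2}\big)^2\le\frac{\epsilon^2}4\|\dv_\nu W\|^2 .
\end{equation}
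The flow acts on root densities as a unitary group on $L^2(\R^S)$. In time $\epsilon$, it moves a smooth compactly supported function by at most $\epsilon$ times the norm of the generator applied to that function. Take the function $p_0^{1/2}\Pi_R$ with the cutoff $\Pi_R:=\prod_t\pi(z_t/R)$. The norm in question is $\|\frac12\Pi_R\dv_\nu W+W\cdot\nabla\Pi_R\|$. The second summand tends to $0$ in norm as $R\to\infty$, because $W_t\in L^2(\nu)$. Fatou's lemma yields \eqref{eq:hell}.

Since $kN\epsilon_n^2\asymp1$, it remains to prove that $\|\dv_\nu W\|^2\le CN$. The affinity is then at least $\exp(-Cc_1^2)$, which is close to $1$ for small $c_1$.

\smallskip
{\em The divergence.} Use the coordinates $x=z_o$ and $(G_t)_{t\in S\setminus\{o\}}$, in which $\nu=\e^{-x}dx\otimes\mathcal N(0,\Xi)$. The field has the components $v(x)$ and $F_t=W_t-W_o$. Thus
\[
\dv_\nu W=v'(x)-v(x)-\Big(G^\top\Xi^{-1}F-\sum_t\frac{\partial F_t}{\partial G_t}\Big).
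\]
For fixed $x$, Gaussian integration by parts shows that the bracket has the second moment
\[
E\Big[F^\top\Xi^{-1}F+\sum_{s,t}\frac{\partial F_t}{\partial G_s}\frac{\partial F_s}{\partial G_t}\Big]=E\Big[F^\top\Xi^{-1}F+\sum_{t\ne o}g_t^2v'(z_t)^2\Big].
\]
At most $CN$ of the $g_t$ are non-zero. Hence $\|\dv_\nu W\|^2\le CN+C\nu(F^\top\Xi^{-1}F)$.

To bound the last term, regard $\nu$ as the exponent measure of the field on $\R^d$, so that $W_t$ is defined for all $t\in\delta\Z^d$. Let $\Delta$ be normal with mean $-\Gamma_{st}/2$ and variance $\Gamma_{st}$. For $|s-t|\le C$, the representation of $\nu$ anchored at $t$ gives
\[
\|v(z_s)-v(z_t)\|^2=E\int\big(v(x+\Delta)-v(x)\big)^2\e^{-x}dx\le E\big(\Delta^2\e^{|\Delta|}\big)\int v'^2\e^{-x}dx\le C|s-t|^{2H}.
\]
With $t_\pm:=t\pm l\delta e_i$ we have
\[
W_{t_+}-2W_t+W_{t_-}=(g_{t_+}-2g_t+g_{t_-})v(z_t)+\sum_\pm g_{t_\pm}\big(v(z_{t_\pm})-v(z_t)\big).
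\]
For given $i$ and $l$, this is non-zero for at most $CL^d$ points $t$. Its squared norm is at most $C((l/L)^4+(l\delta)^{2H})$ if $l\le L$, and at most $C$ otherwise. Because $d+2H<4$, Lemma \ref{le:sob} and \eqref{eq:orders} yield
\[
\nu(F^\top\Xi^{-1}F)\le C\delta^{-2H}L^d\big(L^{-d-2H}+\delta^{2H}\big)=C\big((L\delta)^{-2H}+L^d\big)\le CN .\qedhere
\]
\end{proof}

\bigskip
\noindent{\large\bf References}

\refitem Ahmed, H., and Einmahl, J.H.J. (2019). Improved estimation of the extreme value index using related variables. {\em Extremes} {\bf 22}, 553--569.

\refitem Ambrosio, L. (2004). Transport equation and Cauchy problem for $BV$ vector fields. {\em Invent.\ Math.} {\bf 158}, 227--260.

\refitem Bar\~ao, M.I., and Tawn, J.A. (1999). Extremal analysis of short series with outliers: sea-levels and athletics records. {\em Appl.\ Statist.} {\bf 48}, 469--487.

\refitem Baxter, G. (1956). A strong limit theorem for Gaussian processes. {\em Proc.\ Amer.\ Math.\ Soc.} {\bf 7}, 522--527.

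\refitem Beirlant, J., Bouquiaux, C., and Werker, B.J.M. (2006). Semiparametric lower bounds for tail index estimation. {\em J.\ Statist.\ Plann.\ Inference} {\bf 136}, 705--729.

\refitem Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. {\em J.\ Econometrics} {\bf 34}, 305--334.

\refitem Chenavier, N., and Robert, C.Y. (2022). Fixed-domain asymptotic properties of maximum composite likelihood estimators for max-stable Brown--Resnick random fields. arXiv:2209.09296.

\refitem Daouia, A., Padoan, S.A., and Stupfler, G. (2024). Optimal weighted pooling for inference about the tail index and extreme quantiles. {\em Bernoulli} {\bf 30}, 1287--1312.

\refitem DiPerna, R.J., and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent.\ Math.} {\bf 98}, 511--547.

\refitem Drees, H. (1998). Optimal rates of convergence for estimates of the extreme value index. {\em Ann.\ Statist.} {\bf 26}, 434--448.

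\refitem Drees, H. (2001). Minimax risk bounds in extreme value theory. {\em Ann.\ Statist.} {\bf 29}, 266--294.

\refitem Drees, H., Ferreira, A., and de Haan, L. (2004). On maximum likelihood estimation of the extreme value index. {\em Ann.\ Appl.\ Probab.} {\bf 14}, 1179--1201.

\refitem Drees, H., de Haan, L., and Turkman, F. (2018). Extreme value estimation for discretely sampled continuous processes. {\em Extremes} {\bf 21}, 533--550.

\refitem Einmahl, J.H.J., de Haan, L., and Li, D. (2006). Weighted approximations of tail copula processes with application to testing the bivariate extreme value condition. {\em Ann.\ Statist.} {\bf 34}, 1987--2014.

\refitem Einmahl, J.H.J., and Lin, T. (2006). Asymptotic normality of extreme value estimators on $C[0,1]$. {\em Ann.\ Statist.} {\bf 34}, 469--492.

\refitem de Haan, L., and Ferreira, A. (2006). {\em Extreme Value Theory: An Introduction.} Springer.

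\refitem de Haan, L., and Lin, T. (2003). Weak consistency of extreme value estimators in $C[0,1]$. {\em Ann.\ Statist.} {\bf 31}, 1996--2012.

\refitem Hall, P. (1982). On estimating the endpoint of a distribution. {\em Ann.\ Statist.} {\bf 10}, 556--568.

\refitem Hall, P., and Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. {\em Ann.\ Statist.} {\bf 12}, 1079--1084.

\refitem Kabluchko, Z., Schlather, M., and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. {\em Ann.\ Probab.} {\bf 37}, 2042--2065.

\refitem Le Cam, L., and Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. {\em Ann.\ Statist.} {\bf 16}, 483--520.

\refitem Momoki, K., and Yoshida, T. (2026). Small area estimation of dependent extreme value indices. arXiv:2601.03647.

\refitem Pickands, J. (1975). Statistical inference using extreme order statistics. {\em Ann.\ Statist.} {\bf 3}, 119--131.

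\refitem Shi, D., Smith, R.L., and Coles, S.G. (1992). Joint versus marginal estimation for bivariate extremes. Technical report, Department of Statistics, University of North Carolina.

\refitem van der Vaart, A.W. (1998). {\em Asymptotic Statistics.} Cambridge University Press.

\refitem van der Vaart, A.W., and Wellner, J.A. (1996). {\em Weak Convergence and Empirical Processes.} Springer.

\end{document}
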